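\documentclass[12pt]{article}
\usepackage{a4wide,bm,amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rmn}{\R^{m\times n}}
\newcommand{\X}{\bm X}
\newcommand{\Y}{\bm Y}
\newcommand{\bth}{\bm\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\bve}{\bm\varepsilon}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\ws}{w^\times}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Supp}{\bm S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bnz}{\smallsetminus\{\vv0\}}
\newcommand{\qqand}{\qquad\text{and}\qquad}
\newcommand{\pf}[1][Proof]{\noindent\emph{#1.}\ }
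\newcommand{\epf}{\hspace*{\fill}$\boxtimes$\par\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Inhomogeneous Transference\\ from a Single Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.\;Beresnevich and S.\;Velani \cite{BV} proved that a contracting measure on
the space of real $m\times n$ matrices is extremal if and only if it is
inhomogeneously extremal, together with the multiplicative form of this
statement. The inhomogeneous Baker-Sprindzuk conjecture is a consequence.
Their argument rests on an abstract transference principle for $\limsup$
sets, proved by separating essential from inessential balls.

We give a short proof of the full theorem that needs neither the principle
nor this separation. At each scale, the matrices for which an inhomogeneous
system is soluble and a companion homogeneous system is not form a very
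porous set. One application of the $5r$-lemma bounds its measure. The same
proof shows, with no assumption of extremality, that the inhomogeneous
exponent is almost everywhere at most the homogeneous one.
\end{abstract}

\section{Introduction}

A basic question in metric number theory asks whether a typical point of a
manifold or a fractal is approximated by rationals at the same rate as a
typical point of the ambient space. In the homogeneous setting, the answer
developed from Sprindzuk's solution of Mahler's problem \cite{Spr} into the
general theorems of Kleinbock \& Margulis \cite{KM} and of Kleinbock,
Lindenstrauss \& Weiss \cite{KLW}. Beresnevich \& Velani \cite{BV} then
discovered that these theorems imply their own inhomogeneous versions. The
purpose of this paper is to give a simple proof of that implication. We first
fix the terminology.

\subsection{Exponents of Diophantine approximation}

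Throughout, $|\cdot|$ is the supremum norm, $|\cdot|_2$ is the Euclidean norm
and $\|\cdot\|$ is the distance, in the supremum norm, to the integer points.
The rows of a matrix $\X\in\Rmn$ are $\X_1,\dots,\X_m$. For $\bth\in\R^m$,
consider the two systems
\begin{equation}\label{e:w}
 \|\X\vv q+\bth\|^m<Q^{-w},\qquad |\vv q|^n\le Q
\end{equation}
and
\begin{equation}\label{e:ws}
 \prod_{j=1}^m\|\X_j\vv q+\theta_j\|<Q^{-w},\qquad
 \prod_{i=1}^n\max\{1,|q_i|\}\le Q\,.
\end{equation}
The exponent $w(\X,\bth)$ is the supremum of those $w\ge0$ for which
(\ref{e:w}) has a solution $\vv q\in\Z^n\bnz$ for an unbounded set of $Q>1$.
The exponent $\ws(\X,\bth)$ is obtained from (\ref{e:ws}) in the same way. We
omit $\bth$ from the notation when $\bth=\vv0$. By Dirichlet's theorem, and
because (\ref{e:w}) implies (\ref{e:ws}),
\begin{equation}\label{e:triv}
 w(\X)\ge1\qqand \ws(\X,\bth)\ge w(\X,\bth)\,.
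\end{equation}

\subsection{Homogeneous theory}

A Borel measure $\mu$ on $\Rmn$ is \emph{extremal} if $w(\X)=1$ almost
everywhere, and \emph{strongly extremal} if $\ws(\X)=1$ almost everywhere. A
measure on $\R^n$ may be regarded as a measure on rows or on columns. When we
ascribe a Diophantine property to it, we mean that the property holds in both
cases.

The Baker-Sprindzuk conjecture, proved in \cite{KM}, asserts that the
Riemannian measure on a non-degenerate submanifold of $\R^n$ is strongly
extremal. In \cite{KLW} these measures were placed in the wider class of
\emph{friendly} measures (see \S\ref{s:friendly}), and the following was
proved.

\medskip
\noindent\textbf{Theorem KLW } {\it Friendly measures on $\R^n$ are strongly
extremal.}

\subsection{Inhomogeneous theory}

The measure $\mu$ is \emph{inhomogeneously extremal} if, for each
$\bth\in\R^m$, we have $w(\X,\bth)=1$ for $\mu$-almost every $\X$. It is
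\emph{inhomogeneously strongly extremal} if the same is true of
$\ws(\X,\bth)$. The theorem that we reprove is \cite[Theorem~1]{BV}. The
contracting hypotheses are recalled in \S\ref{s:contr}.

\begin{theorem}[Beresnevich \& Velani]\label{t1}
Let $\mu$ be a Borel measure on $\Rmn$.
\begin{itemize}
\item[{\rm(A)}] Suppose that $\mu$ is contracting almost everywhere. Then it
is extremal if and only if it is inhomogeneously extremal.
\item[{\rm(B)}] Suppose that $\mu$ is strongly contracting almost everywhere.
Then it is strongly extremal if and only if it is inhomogeneously strongly
extremal.
\end{itemize}
\end{theorem}

In \cite{BV}, the lower bound for the exponents is deduced from transference
theorems of Dyson and of Bugeaud \& Laurent \cite{BL}. The upper bound is the
main difficulty. It is rewritten in terms of diagonal actions on affine
lattices and then derived from an abstract Inhomogeneous Transference
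Principle. To prove the principle, the set attached to each integer vector is
covered separately by balls. Following Sprindzuk's method, the balls are
classed as essential or inessential according to how much they overlap the
balls of other vectors. The first class is handled by an overlap lemma. The
second requires a further covering argument that involves all large scales at
once.

The companion paper \cite{BV2} gives a simpler proof for simultaneous,
non-multiplicative approximation on differentiable manifolds. It too splits
the balls into two classes. The later extensions that we know of, such as
\cite{BGGV,BKM15,GG,GM}, invoke the abstract principle. The closest to the
present paper is that of Ghosh \& Marnat \cite{GM}, who obtained the upper
bound when the homogeneous exponent is almost everywhere equal to an
arbitrary constant.

\subsection{Statement of results}

We prove the upper bound in the following pointwise form, which contains the
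bound of Ghosh \& Marnat.

\begin{theorem}\label{t2}
Let $\mu$ be a Borel measure on $\Rmn$ and let $\bth\in\R^m$.
\begin{itemize}
\item[{\rm(A)}] If $\mu$ is contracting almost everywhere, then
$w(\X,\bth)\le w(\X)$ for $\mu$-almost every $\X$.
\item[{\rm(B)}] If $\mu$ is strongly contracting almost everywhere, then
$\ws(\X,\bth)\le\ws(\X)$ for $\mu$-almost every $\X$.
\end{itemize}
\end{theorem}

The idea is to remove the homogeneous set \emph{before} choosing a cover. Fix
a scale. Let $\II$ be the set where the inhomogeneous system is soluble, and
let $\HH$ be the set where a slightly weaker homogeneous system is soluble. A
point of $\II\setminus\HH$ lies in a thin slab determined by its solution
$\vv q$. Thicken that slab. A point of $\II\setminus\HH$ in the thick slab can
have no solution $\vv q'\ne\vv q$, since $\vv q-\vv q'$ would put it in $\HH$.
So it lies in the thin slab as well. Thus every point of $\II\setminus\HH$ is
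the centre of a ball in which the \emph{whole} of $\II\setminus\HH$ has small
relative measure. Such a set has small measure, and overlaps between the
balls of different vectors never have to be examined.

The proof of Theorems~\ref{t1} and \ref{t2} consists of \S\ref{s:contr} and
\S\S\ref{s:lower}--\ref{s:main}. Its only external inputs are Dirichlet's
theorem, the $5r$-lemma and the Borel-Cantelli lemma. With Theorem~KLW we
also recover \cite[Theorem~2]{BV}, and hence the inhomogeneous
Baker-Sprindzuk conjecture.

\begin{theorem}[Beresnevich \& Velani]\label{t3}
Friendly measures on $\R^n$ are inhomogeneously strongly extremal.
\end{theorem}

The abstract principle plays no part in these proofs. Since it has other
applications, we include a short proof of it in \S\ref{s:abstract}.

\medskip
\noindent\emph{Remark.} Subtracting two inhomogeneous solutions is a
classical device, and it is the `intersection property' of \cite{BV}. The use
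of a thin and a thick slab is also taken from \cite{BV}. Bounding the measure
of a set through balls centred at its points is standard; in this subject see
\cite{KM} and \cite[\S2]{BKM01}. What we believe to be new is the observation
that this last device applies directly to $\II\setminus\HH$.

\section{Contracting and friendly measures}

\subsection{Contracting measures}\label{s:contr}

We write $\Supp$ for the support of $\mu$, and $\kappa B$ for the ball
concentric with $B$ whose radius is $\kappa$ times as large. The measure is
\emph{doubling} if, for some $\lambda>1$,
\begin{equation}\label{e:doub}
 \mu(2B)\le\lambda\,\mu(B)
\end{equation}
whenever the centre of $B$ is in $\Supp$. We use the following standard fact
\cite[Theorem~1.2]{Hei}.

\medskip
\noindent\textbf{The $5r$-lemma.} {\it In a metric space, any family of balls
with bounded radii has a disjoint subfamily $\{B_i\}$ such that the balls
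$5B_i$ cover the union of the original family.}

\medskip
\noindent Our balls will always be centred in $\Supp$ and lie in a set of
finite measure, so the subfamily will be countable.

Let $\vv a\in\R^n$ with $|\vv a|_2=1$, and let $\vv b\in\R^m$. By a
\emph{plane} we mean a set $\cL=\{\Y\in\Rmn:\Y\vv a+\vv b=\vv0\}$. For
$\bve\in(0,\infty)^m$ put
$$
 \cL^{(\bve)}:=\{\Y\in\Rmn:|\Y_j\vv a+b_j|<\ve_j\ \text{ for }1\le j\le m\}\,.
$$

\begin{definition}[\cite{BV}]\label{d:contr}\rm
Let $\mu$ be a finite, non-atomic, doubling Borel measure on $\Rmn$. It is
\emph{strongly contracting} if there are $C,\alpha,r_0>0$ with the following
property. Whenever $\cL$ is a plane, $\min_j\ve_j<r_0$ and $0<\delta<1$, each
point of $\Supp\cap\cL^{(\delta\bve)}$ is the centre of an open ball $B$ with
\begin{equation}\label{e:contr}
 B\cap\Supp\subset\cL^{(\bve)}\qqand
 \mu\big(5B\cap\cL^{(\delta\bve)}\big)\le C\delta^\alpha\mu(5B)\,.
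\end{equation}
It is \emph{contracting} if this is required only when $\ve_1=\dots=\ve_m$. A
Borel measure is \emph{(strongly) contracting almost everywhere} if almost
every point has a neighbourhood on which it restricts to a (strongly)
contracting measure.
\end{definition}

Five applications of (\ref{e:doub}) turn (\ref{e:contr}) into the form that
we use:
\begin{equation}\label{e:ball}
 B\cap\Supp\subset\cL^{(\bve)}\qqand
 \mu\big(B\cap\cL^{(\delta\bve)}\big)\le c\,\delta^\alpha\mu\big(\tfrac15B\big)\,,
 \qquad c:=\lambda^5C\,.
\end{equation}
Note that a finite doubling measure has bounded support. Otherwise take
$\X\in\Supp$ at distance $r\to\infty$ from the origin and put $B=B(\X,r/2)$.
Then $\mu(B)\to0$ while $\mu(4B)\to\mu(\Supp)$, contrary to (\ref{e:doub}).
It follows that the balls in (\ref{e:ball}) may be taken to have radius at
most $5(\diam\Supp+1)$, since shrinking a larger ball to this radius changes
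nothing in (\ref{e:ball}).

\subsection{Friendly measures}\label{s:friendly}

This subsection is needed only for Theorem~\ref{t3}.

\begin{definition}[\cite{KLW}]\label{d:friendly}\rm
A Borel measure $\mu$ on a Euclidean space is \emph{friendly} if almost every
point has an open neighbourhood $U$ of finite measure such that, for some
$\lambda,C,\alpha>0$:
\begin{itemize}
\item[(i)] every affine hyperplane meets $U$ in a null set;
\item[(ii)] (\ref{e:doub}) holds for balls $B$ centred in $\Supp$ with
$2B\subset U$;
\item[(iii)] for every open ball $B\subset U$ centred in $\Supp$, every
affine hyperplane $\cP$ and every $\ve>0$,
$$
 \mu\{\Y\in B:\dist(\Y,\cP)<\ve\}\ \le\
 C\Big(\frac{\ve}{\sup_{\Y\in B\cap\Supp}\dist(\Y,\cP)}\Big)^{\alpha}\mu(B)\,.
$$
\end{itemize}
\end{definition}

Such measures supply the balls (\ref{e:ball}) locally. The construction is
that of \cite[\S2.2]{BV}, arranged so as to treat rows and columns together.

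\begin{lemma}\label{l:friendly}
Let $\mu$ be friendly on $\Rmn$, let $U$ be as in
Definition~\ref{d:friendly}, and let $V$ be an open ball centred in $\Supp$
with $11V\subset U$. There is an $r_0>0$ such that, whenever $\cL$ is a
plane, $\min_j\ve_j<r_0$ and $0<\delta<1$, each
$\X\in V\cap\Supp\cap\cL^{(\delta\bve)}$ is the centre of an open ball
$B\subset11V$ satisfying $(\ref{e:ball})$.
\end{lemma}

\pf By (i), the convex hull of $V\cap\Supp$ contains a Euclidean ball. Let
$r_0$ be its radius. The set $\cL^{(\bve)}$ is the intersection of the
Euclidean $\ve_j$-neighbourhoods of the hyperplanes
$\cP_j=\{\Y:\Y_j\vv a+b_j=0\}$. It is convex and too thin to contain that
ball, so it omits a point of $V\cap\Supp$.

Let $B$ be the open ball with centre $\X$ whose radius is the distance from
$\X$ to $\Supp\setminus\cL^{(\bve)}$. This radius is positive and at most
$\diam V$. Hence $5B\subset11V$, and clearly $B\cap\Supp\subset\cL^{(\bve)}$.
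The ball $5B$ contains a point of $\Supp\setminus\cL^{(\bve)}$, which is at
distance at least $\ve_j$ from some $\cP_j$. Now (iii), applied to $5B$,
$\cP_j$ and $\delta\ve_j$, gives (\ref{e:contr}), and (ii) gives
(\ref{e:ball}). \epf

\section{Lower bounds for Diophantine exponents}\label{s:lower}

The next statement is \cite[Lemma~1]{BV}. As is remarked there, it belongs to
classical transference theory \cite[Chapter~V]{Cas}. We prove it by a packing
argument of the classical kind, which avoids the transposed matrix and the
uniform exponents.

\begin{lemma}\label{l:lower}
If $w(\X)=1$, then $w(\X,\bth)\ge1$ for every $\bth\in\R^m$.
\end{lemma}

\pf Put $d=m+n$ and fix a small $\eta>0$. For $T>1$ the lattice
$$
 \Lambda=\big\{\big(T^{1/m}(\X\vv q+\vv p),\,T^{-1/n}\vv q\big):
 \vv p\in\Z^m,\ \vv q\in\Z^n\big\}\subset\R^d
$$
has covolume one. A non-zero vector of $\Lambda$ of norm less than
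$\rho:=T^{-\eta}$ has $\vv q\ne\vv0$, $|\vv q|^n\le T$ and
$\|\X\vv q\|^m<T^{-1-m\eta}$. Since $w(\X)=1$, there is no such vector once
$T$ is large.

Suppose that $\vv y\in\R^d$ is at distance $D>0$ from $\Lambda$ in the
supremum norm. After a translation by a lattice vector, $|\vv y|=D$. Put
$\vv u=\rho\vv y/D$. For integers $0\le k\le D/\rho$ we have
$\dist(k\vv u,\Lambda)\ge D-|\vv y-k\vv u|=k\rho$. Hence the open cubes of
side $\rho$ centred at these points $k\vv u$ embed disjointly in
$\R^d/\Lambda$. Comparing volumes gives $(D/\rho)\rho^d\le1$, and so
$D<T^{d\eta}$.

Apply this bound to the point $(-T^{1/m}\bth,\,2T^{d\eta},0,\dots,0)$. A
nearest lattice vector has $\vv q\ne\vv0$ and satisfies
$$
 \|\X\vv q+\bth\|^m<T^{-1+md\eta}\qqand|\vv q|^n<3^n\,T^{1+nd\eta}\,.
$$
Thus $w(\X,\bth)\ge(1-md\eta)/(1+nd\eta)$. Let $\eta\to0$. \epf

\section{A reformulation of Theorem \ref{t2}}\label{s:reform}

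Fix $\bth\in\R^m$. A \emph{shape} is a pair $(\vv s,\vv l)$, where
$s_1,\dots,s_m\ge0$ and $l_1,\dots,l_n\ge1$ are integers and
$$
 v(\vv s,\vv l):=\frac{\sigma(\vv s)-m}{\sigma(\vv l)}\ >\ 0\,.
$$
Here $\sigma$ denotes the sum of the coordinates. The shape is \emph{uniform}
if $s_1=\dots=s_m$ and $l_1=\dots=l_n$. Given a shape and $R>1$, let $\II_R$
be the set of $\X\in\Rmn$ for which some $\vv q\in\Z^n\bnz$ satisfies
\begin{equation}\label{e:I}
 \|\X_j\vv q+\theta_j\|<R^{-s_j}\quad(1\le j\le m),\qquad
 |q_i|\le R^{\,l_i}\quad(1\le i\le n)\,.
\end{equation}
Let $\HH_R$ be the set of $\X$ for which some $\vv q\in\Z^n\bnz$ satisfies
\begin{equation}\label{e:H}
 \|\X_j\vv q\|<R^{1-s_j}\quad(1\le j\le m),\qquad
 |q_i|\le 2R^{\,l_i}\quad(1\le i\le n)\,.
\end{equation}
Both sets are open. Let $\Lambda_\II(\vv s,\vv l)$ and
$\Lambda_\HH(\vv s,\vv l)$ be their $\limsup$ sets as $R$ runs through the
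powers of $2$.

\begin{lemma}\label{l:reform}
\begin{itemize}
\item[{\rm(i)}] If $\X\in\Lambda_\HH(\vv s,\vv l)$, then
$\ws(\X)\ge v(\vv s,\vv l)$.
\item[{\rm(ii)}] If $\ws(\X,\bth)>v>0$, then
$\X\in\Lambda_\II(\vv s,\vv l)$ for some shape with $v(\vv s,\vv l)>v$.
\end{itemize}
The same statements hold with $w$ in place of $\ws$ and uniform shapes in
place of shapes.
\end{lemma}

\pf (i) For a solution of (\ref{e:H}), the two products in (\ref{e:ws}), with
$\bth=\vv0$, are at most $R^{m-\sigma(\vv s)}$ and $2^nR^{\sigma(\vv l)}$.
For a uniform shape the same bounds hold for $\|\X\vv q\|^m$ and $|\vv q|^n$.
Take $Q=2^nR^{\sigma(\vv l)}$.

(ii) Choose $w$ with $v<w<\ws(\X,\bth)$, and then $N\in\N$ with
$wN>v(N+n)+2m$. Rounding $Q$ up to a power of $2^N$ changes it by a bounded
factor. Since $w<\ws(\X,\bth)$, it follows that (\ref{e:ws}) has a solution
$\vv q\ne\vv0$ with $Q=R^N$ for infinitely many powers $R$ of $2$.

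For each such $R$, take the least integers $l_i\ge1$ and the greatest
integers $s_j\in[0,wN]$ for which (\ref{e:I}) holds. Then
$R^{\,l_i-1}\le\max\{1,|q_i|\}$, so $\sigma(\vv l)\le N+n$. Also
$\sigma(\vv s)>wN-m$. This is clear if some $s_j=\lfloor wN\rfloor$.
Otherwise $\|\X_j\vv q+\theta_j\|\ge R^{-s_j-1}$ for all $j$, and it follows
from (\ref{e:ws}). Therefore
$$
 v(\vv s,\vv l)>\frac{wN-2m}{N+n}>v\,.
$$
The entries of $\vv s$ and $\vv l$ are bounded independently of $R$, so one
shape occurs infinitely often.

For the exponent $w(\X,\bth)$, use (\ref{e:w}) and argue with
$\|\X\vv q+\bth\|$ in place of every $\|\X_j\vv q+\theta_j\|$ and $|\vv q|$
in place of every $|q_i|$. The resulting shape is uniform. \epf

\section{An inhomogeneous transference inequality}\label{s:main}

The following estimate takes the place of the Inhomogeneous Transference
Principle. The constants $c$, $\alpha$ and $r_0$ are those of
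\S\ref{s:contr}.

\begin{proposition}\label{p:main}
Fix a shape. Suppose that $\mu$ is strongly contracting, or that $\mu$ is
contracting and the shape is uniform. Then for all $R>\max\{2,1/r_0\}$,
$$
 \mu(\II_R\setminus\HH_R)\ \le\ c\,(2/R)^{\alpha}\,\mu(\Supp)\,.
$$
\end{proposition}

\pf Put $\delta=2/R$ and $E=\Supp\cap(\II_R\setminus\HH_R)$. This is a
bounded Borel set.

\medskip
\noindent\textbf{Step 1.} We show that for each $\X\in E$ there are a plane
$\cL$ and a vector $\bve$ with $\min_j\ve_j<r_0$ such that
\begin{equation}\label{e:gap}
 \X\ \in\ E\cap\cL^{(\bve)}\ \subset\ \cL^{(\delta\bve)}\,.
\end{equation}
Take a solution $\vv q\ne\vv0$ of (\ref{e:I}) for $\X$, and take
$\vv p\in\Z^m$ with $|\X_j\vv q+p_j+\theta_j|<R^{-s_j}$ for all $j$. Let
$\cL$ be the plane with $\vv a=\vv q/|\vv q|_2$ and
$\vv b=(\vv p+\bth)/|\vv q|_2$. If $s_j\ge1$, put
$$
 \ve_j=\frac{R^{1-s_j}}{2|\vv q|_2}\,,\qquad\text{so that}\qquad
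 \delta\ve_j=\frac{R^{-s_j}}{|\vv q|_2}\,.
$$
If $s_j=0$, take $\ve_j$ so large that $|\Y_j\vv a+b_j|<\delta\ve_j$ for all
$\Y\in E$. Then $\X\in\cL^{(\delta\bve)}\subset\cL^{(\bve)}$. Since
$\sigma(\vv s)>m$, some $s_j$ is at least $2$, and for this $j$ we have
$\ve_j<1/R<r_0$. For a uniform shape all the $\ve_j$ are equal.

Now let $\Y\in E\cap\cL^{(\bve)}$, and let $\vv q'$ be a solution of
(\ref{e:I}) for $\Y$. If $s_j\ge1$, then
$$
 \|\Y_j(\vv q-\vv q')\|\ \le\ |\Y_j\vv q+p_j+\theta_j|+\|\Y_j\vv q'+\theta_j\|
 \ <\ \tfrac12R^{1-s_j}+R^{-s_j}\ <\ R^{1-s_j}\,.
$$
If $s_j=0$, the bound $\|\Y_j(\vv q-\vv q')\|<R^{1-s_j}$ is trivial. Also
$|q_i-q_i'|\le2R^{\,l_i}$ for all $i$. Since $\Y\notin\HH_R$, we conclude
that $\vv q'=\vv q$. For $s_j\ge1$ we have $|\Y_j\vv q+p_j+\theta_j|<\frac12$,
and therefore
$$
 |\Y_j\vv q+p_j+\theta_j|\ =\ \|\Y_j\vv q'+\theta_j\|\ <\ R^{-s_j}\,.
$$
Thus $\Y\in\cL^{(\delta\bve)}$, which proves (\ref{e:gap}).

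\medskip
\noindent\textbf{Step 2.} For $\X\in E$, take $\cL$ and $\bve$ from Step~1
and let $B$ be a ball centred at $\X$ that satisfies (\ref{e:ball}). Then
$E\cap B\subset E\cap\cL^{(\bve)}\subset\cL^{(\delta\bve)}$, and so
$$
 \mu(E\cap B)\le c\,\delta^\alpha\mu\big(\tfrac15B\big)\,.
$$
Apply the $5r$-lemma to the balls $\frac15B$. It selects balls $B_i$ that
cover $E$ and for which the $\frac15B_i$ are disjoint. Hence
$$
 \mu(E)\ \le\ \sum_i\mu(E\cap B_i)\ \le\
 c\,\delta^\alpha\sum_i\mu\big(\tfrac15B_i\big)\ \le\ c\,\delta^\alpha\mu(\Supp)\,.
$$
\epf

\subsection{Completing the proofs of Theorems \ref{t1}--\ref{t3}}

\pf[Proof of Theorem~\ref{t2}] Consider part (B). Countably many of the
neighbourhoods in Definition~\ref{d:contr} cover almost every point, so we
may assume that $\mu$ is strongly contracting. The bound in
Proposition~\ref{p:main} is summable over the powers of $2$. By the
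Borel-Cantelli lemma, and since there are countably many shapes, almost every
$\X$ satisfies
\begin{equation}\label{e:transfer}
 \X\in\Lambda_\II(\vv s,\vv l)\ \Longrightarrow\ \X\in\Lambda_\HH(\vv s,\vv l)
 \qquad\text{for every shape }(\vv s,\vv l)\,.
\end{equation}
Suppose that such an $\X$ has $\ws(\X,\bth)>\ws(\X)$. By
Lemma~\ref{l:reform}(ii), it lies in $\Lambda_\II(\vv s,\vv l)$ for a shape
with $v(\vv s,\vv l)>\ws(\X)$. It then lies in $\Lambda_\HH(\vv s,\vv l)$,
contrary to Lemma~\ref{l:reform}(i). For part (A), use $w$ and uniform shapes
throughout. \epf

\pf[Proof of Theorem~\ref{t1}] In each part, one direction is the case
$\bth=\vv0$. For the other, fix $\bth$. In part (A), Lemma~\ref{l:lower} and
Theorem~\ref{t2} give $1\le w(\X,\bth)\le w(\X)=1$ almost everywhere. In part
(B), we have $w(\X)=1$ almost everywhere by (\ref{e:triv}). The same two
results then give
\begin{equation}\label{e:chain}
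 1\le w(\X,\bth)\le\ws(\X,\bth)\le\ws(\X)=1
\end{equation}
almost everywhere. \epf

\pf[Proof of Theorem~\ref{t3}] Regard $\mu$ as a measure on rows or on
columns, and fix $\bth$. Countably many balls $V$ as in
Lemma~\ref{l:friendly} cover almost every point. For each of them, run the
proof of Proposition~\ref{p:main} with
$E=V\cap\Supp\cap(\II_R\setminus\HH_R)$. Step~1 uses only that $E$ is a
bounded subset of $\II_R\setminus\HH_R$. Lemma~\ref{l:friendly} provides the
balls for Step~2, all inside $11V$. The outcome is
$\mu(E)\le c\,(2/R)^\alpha\mu(11V)$ for large $R$. As before,
(\ref{e:transfer}) holds almost everywhere, and hence so does
$\ws(\X,\bth)\le\ws(\X)$. Theorem~KLW and Lemma~\ref{l:lower} now give
(\ref{e:chain}). \epf

\section{The abstract Transference Principle}\label{s:abstract}

Let $\mu$ be a finite doubling Borel measure on a metric space $\Omega$,
carried by a bounded support $\Supp$. Let $\vv T$ and $\cA$ be countable
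sets. For $t\in\vv T$ and $\gamma\in\cA$, let $\II_{t,\gamma}$,
$\II^+_{t,\gamma}$ and $\HH_t$ be Borel sets, and put
$\II_t=\bigcup_\gamma\II_{t,\gamma}$. Let $k_t>0$ satisfy
$\sum_tk_t<\infty$. We make two assumptions.
\begin{itemize}
\item[(a)] $\II^+_{t,\gamma}\cap\II^+_{t,\gamma'}\subset\HH_t$ whenever
$\gamma\ne\gamma'$.
\item[(b)] Each set $\Supp\cap\II_{t,\gamma}$ is covered by balls $B$,
centred in $\Supp$, such that $B\cap\Supp\subset\II^+_{t,\gamma}$ and
$\mu(5B\cap\II_{t,\gamma})\le k_t\,\mu(5B)$.
\end{itemize}

\begin{theorem}\label{t4}
Under these assumptions,
$\mu(\limsup_t\II_t)\le2\lambda^3\,\mu(\limsup_t\HH_t)$.
\end{theorem}

This contains the Inhomogeneous Transference Principle \cite[Theorem~5]{BV}.
In the notation used there, discard finitely many $t$ and take
$\II_{t,\gamma}=\II_t(\gamma,\psi_t)$,
$\II^+_{t,\gamma}=\II_t(\gamma,\psi^+_t)$ and
$\HH_t=\HH_t\big((\psi^+)^*_t\big)$.

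A point need no longer be the centre of the ball that covers it, and this
costs one extra step. The proof below is closer to that of \cite[\S7]{BV}
than the proof of Proposition~\ref{p:main} is. The saving comes from
comparing all balls with one fixed set rather than with each other.

\medskip
\pf We need only consider balls centred in $\Supp$ of radius at most
$\diam\Supp+1$. Fix a finite set $\vv T_0\subset\vv T$ and put
$U=\bigcup_{t\notin\vv T_0}\HH_t$. Apply the $5r$-lemma to the family of all
balls with $\mu(B)<2\mu(B\cap U)$. These balls then lie in a set
$W=\bigcup_i5B_i$, where the $B_i$ are disjoint members of the family, and
$$
 \mu(W)\le\lambda^3\sum_i\mu(B_i)\le2\lambda^3\mu(U)\,.
$$
Let $t\notin\vv T_0$. A ball from (b) that is not contained in $W$ satisfies
$\mu(B)\le2\mu(B\setminus U)$. Such balls cover
$\Supp\cap\II_{t,\gamma}\setminus W$. The $5r$-lemma selects disjoint balls
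$B_i'$ among them for which
$$
 \mu(\II_{t,\gamma}\setminus W)\le k_t\sum_i\mu(5B_i')
 \le2\lambda^3k_t\sum_i\mu(B_i'\setminus U)
 \le2\lambda^3k_t\,\mu(\II^+_{t,\gamma}\setminus U)\,.
$$
By (a), the sets $\II^+_{t,\gamma}\setminus U$ are disjoint as $\gamma$
varies. So $\mu(\II_t\setminus W)\le2\lambda^3k_t\,\mu(\Omega)$, and the
Borel-Cantelli lemma gives
$\mu(\limsup_t\II_t)\le\mu(W)\le2\lambda^3\mu(U)$. Finally, let $\vv T_0$
increase to $\vv T$. \epf

\section{Final comments}

\noindent\textbf{Uniformity.} The constants in Proposition~\ref{p:main}
depend on neither $\bth$ nor the shape. Hence any estimate for $\mu(\HH_R)$
at a single scale yields the same estimate for $\mu(\II_R)$, uniformly in
$\bth$, up to an error $O(R^{-\alpha})$.

\medskip
\noindent\textbf{The role of the centres.} Suppose that in (b) every point of
$\Supp\cap\II_{t,\gamma}$ is the centre of one of the balls, as happens in
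Definition~\ref{d:contr}. Put $E=\Supp\cap(\II_t\setminus\HH_t)$. Conditions
(a) and (b) give $E\cap\II^+_{t,\gamma}\subset\II_{t,\gamma}$, which is the
analogue of (\ref{e:gap}). Step~2 then shows that
$$
 \mu(\II_t\setminus\HH_t)\le\lambda^5k_t\,\mu(\Omega)\,.
$$
So one covering suffices in any metric space, provided that the balls are
centred in this way.

Without that proviso the inequality fails. Take $\Omega=[0,1]\times\{0,1\}$
with the $\ell^1$ metric and length measure. For $t\in\N$, let
$\HH_t=[0,1]\times\{0\}$ and let $\II_{t,\gamma}$ run through the open dyadic
intervals of length $2^{-t}$ in $[0,1]\times\{1\}$. Each set
$\II^+_{t,\gamma}:=\II_{t,\gamma}\cup\HH_t$ is an open ball of radius
$1+2^{-t-1}$. Thus (a) and (b) hold with $k_t=2^{-t}$, and yet
$\mu(\II_t\setminus\HH_t)=1$. This explains why the homogeneous set has to be
enlarged to $W$ in \S\ref{s:abstract}, although no such step is needed for
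Theorem~\ref{t1}.

\end{document}
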